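# Nearly Tight Bounds for Distributed Testing of Graph Isomorphism in the CONGEST Model

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider testing whether an $n$-node CONGEST network $G_U$ of diameter $D$ is isomorphic to a known graph $G_K$ or differs from every copy of it in more than $\epsilon n^2$ edges. Levi and Medina gave a tester with $O(D+(\epsilon^{-1}\log n)^2)$ rounds and a lower bound of $\Omega(D)$.

When every node knows $G_K$, we show that the round complexity is $\tilde\Theta(D+\epsilon^{-1/3})$ for $\epsilon\ge n^{-c}$, where $c>0$ is an absolute constant. For small constant $\epsilon$ it is exactly $\Theta(D)$. Our lower bound also shows that deciding isomorphism exactly takes $\tilde\Omega(\sqrt n)$ randomized rounds on networks of logarithmic diameter.

When a single node knows $G_K$, we give a tester with $O(D+\epsilon^{-1}\log n)$ rounds and one-sided error, for every $\epsilon$.

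## 1 Introduction

Two graphs are isomorphic if they coincide after the nodes of one of them are renamed. Levi and Medina [13] introduced the distributed version of this problem. One graph is the connected communication network $G_U$, which has $n$ nodes and diameter $D$. The other graph, $G_K$, is known either to every node or to one adversarially chosen node. In each round of the CONGEST model, $O(\log n)$ bits may cross each edge, and local computation is unrestricted.

Let $\operatorname{dist}(G_U,G_K)$ be the least number of edge insertions and deletions that make the graphs isomorphic. They are *$\epsilon$-far* if this number exceeds $\epsilon n^2$. For dense graphs this is the notion of [13], up to a constant factor in $\epsilon$. A *tester* must ensure, with high probability (w.h.p.), that all nodes accept if the graphs are isomorphic and that some node rejects if they are $\epsilon$-far.

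The main theorem of [13] is a two-sided error tester with $O(D+(\epsilon^{-1}\log n)^2)$ rounds. That paper also shows that $\Omega(D)$ rounds are needed for small constant $\epsilon$, even when every node knows $G_K$. This leaves open how much of the additive term is necessary.

### 1.1 Our Results

Throughout, $c=1/3000$. We have not optimized this constant.

**A nearly optimal tester.** If every node knows $G_K$ and $\epsilon\ge n^{-c}$, then $O(D+\epsilon^{-1/3}\log^5 n)$ rounds suffice (Theorem 1).

**A tester for a single informed node.** If only one node knows $G_K$, then $O(D+\epsilon^{-1}\log n)$ rounds suffice for every $\epsilon$ (Theorem 2). This replaces the additive term of [13] by its square root under the same assumptions, and makes the error one-sided.

**Constant $\epsilon$ and sparser graphs.** In the setting of Theorem 1, $O(D+1/\epsilon)$ rounds also suffice (Theorem 3). Hence the complexity for small constant $\epsilon$ is $\Theta(D)$. For graphs with $m\ge n^{2-c/2}$ edges, distance $\Omega(m)$ is detected in $O(D+\log^6 n)$ rounds (Corollary 1). This covers part of the intermediate density range left open in [13].

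**A matching lower bound.** Every tester needs $\tilde\Omega(\min\{\epsilon^{-1/3},\sqrt n\})$ rounds on dense networks of diameter $O(\log n)$, even if every node knows $G_K$ (Theorem 4). Together with the $\Omega(D)$ bound, this shows that Theorem 1 is tight up to logarithmic factors for $D=\Omega(\log n)$. It also gives a randomized lower bound of $\tilde\Omega(\sqrt n)$ for exact isomorphism.

### 1.2 A High-Level Description of the Testing Algorithm

**The algorithm of Levi and Medina.** Following Fischer and Matsliah [11], each node is labeled by its adjacencies to $O(\epsilon^{-1}\log n)$ sampled nodes. These labels nearly determine the edges. The sampled nodes collect information about their neighbors, and the root tries every placement of the sample in $G_K$. The information sent to the root must survive a union bound over these placements, so the size of the sample is a bottleneck.

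**Our algorithm.** The root enumerates the placements of only $\tilde O(T)$ nodes, called *pins*, where $T\approx\epsilon^{-1/3}$. We cut the network into pieces of diameter $O(T)$ whose boundaries contain $\tilde O(n/T)$ nodes in total, and sample the pins from the boundaries. Adjacency to the pins then explains all but $\tilde O((n/T)^2/T)$ of the edges between pieces. This is the source of the exponent $1/3$.

The interiors of the pieces are checked locally. After a few edges are ignored, nearby regions communicate with polynomially large bandwidth. Each region can therefore afford a much larger sample, and it finds a nearly exact copy of its surroundings in $G_K$.

Different regions may choose overlapping copies. The root checks only that each kind of neighborhood is chosen about the right number of times. A gluing lemma shows that these counts suffice to assemble one approximate isomorphism.

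### 1.3 A High-Level Description of the Lower Bound

We encode a linear system over $\mathbb F_2$ whose two halves are joined by about $T$ wires of length about $T$. All satisfiable systems give the same graph. A random system has $\tilde\Omega(T)$ violated equations under every assignment. Blowing up each node by a factor of about $n/T^2$ turns this into distance $\tilde\Omega(n^2/T^3)$. Distinguishing the two cases requires $\Omega(T)$ bits of communication, and the wires are too long to carry them in time.

### 1.4 Related Work

**Distributed testing.** For dense graphs, Censor-Hillel et al. [5] emulate a class of centralized testers. To our knowledge, the bounds of [13] are the best previous ones for isomorphism. Our use of sampled nodes as coordinators comes from [13]. So does the comparison of one fingerprint against many placements, which appears in its $O(n)$-round decision algorithm and builds on [1].

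**Approximate isomorphism in other models.** Fischer and Matsliah [11] study the query complexity. Dahan et al. [8] show that the Weisfeiler–Leman algorithm of dimension $O(\epsilon^{-1}\log n)$ distinguishes $\epsilon$-far graphs, and Theorem 2 is a distributed counterpart of this fact. Chen et al. [7] combine sampled labels with fingerprints for exact isomorphism in streams. Our gluing lemma is related to the theorem of Newman and Sohler [15] that local statistics approximately determine a hyperfinite graph of bounded degree.

**Lower bound techniques.** We encode parity constraints as in [3, 16]. The tree of shortcuts and its simulation follow [9, 17]. The communication problem is a pattern matrix in the sense of [19].

## 2 The Algorithm for Testing Isomorphism

**Theorem 1.** *If every node knows $G_K$ and $\epsilon\ge n^{-c}$, then isomorphism can be tested w.h.p. in $O(D+\epsilon^{-1/3}\log^5 n)$ rounds of the CONGEST model.*

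### 2.1 Definitions and Notation

Write $G=G_U$ and $K=G_K$. A *word* has $O(\log n)$ bits, logarithms are binary, and $n$ exceeds a suitable constant. In $O(D)$ rounds we build a BFS tree, rename the nodes to $1,\dots,n$, and reject unless $G$ and $K$ have equally many nodes and equally many edges.

We assume unlimited shared randomness, which costs $O(D)$ rounds by Newman's argument [14]. Indeed, there are $2^{O(n^2)}$ inputs, so a fixed table of $n^{O(1)}$ random strings preserves all error probabilities up to $1/\mathrm{poly}(n)$. The root broadcasts an index into this table.

**Fingerprints.** Fix a prime $q\in(n^3,2n^3)$. The *$k$-word fingerprint* of a multiset is the sum of $h(x)$ over its elements, where $h$ is a fresh shared random function into $\mathbb F_q^k$. Two distinct multisets of size at most $2n^2$ collide with probability $q^{-k}$.

**Labels.** For a sequence $C=(c_1,\dots,c_s)$ of nodes, the *label* of $v$ is $\{i:c_i\in N(v)\}$. A *$\beta$-sample* consists of $\Theta(\beta^{-1}\log n)$ independent uniform nodes. By a union bound, as in [11], w.h.p. any two nodes with equal labels have neighborhoods differing in at most $\beta n$ nodes, and every node with the empty label has degree at most $\beta n$.

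**Templates.** In a node-colored graph, a *template* $M$ is a symmetric $0/1$ function of two colors. It is zero wherever we do not specify it. We write $M(u,v)$ for its value on the colors of $u$ and $v$. An *error* of $M$ is an ordered pair on which it differs from the adjacency matrix.

**Lemma 1.** *Let $Y$ be a set of nodes. Suppose that any two nodes of $Y$ with the same color differ in their adjacency to at most $\Delta$ nodes of $Y$. Then some template has at most $2\Delta|Y|$ errors in $Y\times Y$.*

*Proof.* For $u,v\in Y$, choose $u',v'\in Y$ independently and uniformly from their respective color classes. Change $(u,v)$ to $(u',v)$ and then to $(u',v')$. Summed over all $(u,v)$, the probability that adjacency changes is at most $2\Delta|Y|$. A pair of color classes of edge density $a$ contributes $2a(1-a)\ge\min\{a,1-a\}$ per pair of nodes. So the majority value on each pair of classes gives the template. ∎

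**Definition 1 (stars).** Let $C=(c_1,\dots,c_s)$ be a sequence of nodes, called *centers*, and let $\gamma>0$.

- The *star* $V_i$ is the set of nodes whose label has least element $i$. The nodes with empty label form $V_0$, which is not a star.
- A node is *heavy for $i$* if it has at least $\gamma n$ neighbors in the star $V_i$. A pair $(v,x)$ with $v\in V_i$ is *recorded* if $x\in N(v)$ and $x$ is heavy for $i$.
- In the *quotient graph* $Q$, distinct stars $V_i,V_j$ are adjacent if each contains at least $\gamma n$ nodes that are heavy for the other.
- An edge is *lost* if it meets $V_0$ or joins distinct non-adjacent stars.
- Given a coloring $\chi$, the *record* of $V_i$ is the multiset containing $\chi(v)$ for each $v\in V_i$, and $(\chi(v),\chi(x))$ for each recorded pair with $v\in V_i$.

For each star $V_i$, at most $\gamma n^2$ adjacent pairs $(v,x)$ with $v\in V_i$ are unrecorded. Adjacent stars are joined by at least $\gamma^2n^2$ edges, and non-adjacent stars by at most $2\gamma n^2$.

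A *random $\beta$-system* takes a $\beta$-sample as its centers and sets $\gamma=\beta/s^2$. W.h.p. it has at most $2\beta n^2$ lost edges.

**Lemma 2 ([4, 10]).** *Take a pseudometric space on $N$ points, with infinite distances allowed, and let $\Delta>0$. Choose a uniform radius in $[\Delta/4,\Delta/2]$ and a uniform order of the points. Group the points according to the first point within that radius of them. Every part has diameter at most $\Delta$, and a ball of radius $r$ is split with probability $O(r\log N/\Delta)$.*

We next formalize approximate local isomorphisms.

**Definition 2 (charts).** Let $H,H'$ be colored $n$-node graphs. Let $\phi$ be a color-preserving injection from a subset of $V(H)$ into $V(H')$. Give each node of its domain an integer *depth* $\rho(u)\ge0$, and give all other nodes depth $-\infty$. For $\rho(u)\ge1$ put
$$\Gamma(u)=\{v\in N(u):\ \rho(v)\ge\rho(u)-1,\ \phi(v)\in N(\phi(u))\}.$$
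We call $(\phi,\rho)$ a *$\delta$-chart* if $|\Gamma(u)|\ge\max\{\deg u,\deg\phi(u)\}-\delta n$ whenever $\rho(u)\ge1$.

Let $d_r(u,u')$ be the least $\delta$ such that some $\delta$-chart maps $u$ to $u'$ at depth at least $r$. Set $d_r(u,u')=1$ if the colors differ.

The inverse of a $\delta$-chart is a $\delta$-chart. The composition of a $\delta$-chart and a $\delta'$-chart, with the smaller of the two depths at each node, is a $(\delta+\delta')$-chart. To see this, intersect the two sets $\Gamma$ inside the neighborhood of the intermediate node. Thus $d_r\le1$ is a pseudometric on nodes of colored graphs, and it is non-decreasing in $r$. For two multisets of equal size, $\mathrm{EMD}_r$ denotes the least total $d_r$-cost of a perfect matching between them.

### 2.2 Description of the Algorithm

With sufficiently large constants in the integers $T$ and $t$, set
$$\zeta=n^{-1/2000},\qquad \tau=\zeta^{35},\qquad \beta=\zeta^{200}=n^{-1/10},$$
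$$T=\Theta\big((\epsilon^{-1}\log^5n)^{1/3}\big),\qquad t=\Theta(T\log n),\qquad w=3T+2,\qquad R=w\lceil\log n\rceil .$$
Since $\epsilon\ge n^{-c}$, we have $T^3\le1/\zeta$.

A *pinning* $\sigma$ maps a set of at most $t$ identifiers to $V(K)$. The graph $K_\sigma$ is $K$ with each node $v$ colored by $\{z:\sigma(z)\in N(v)\}$. There are at most $(n^2+1)^t$ pinnings. Let $\mathcal K$ be the disjoint union of the sets $V(K_\sigma)$, with the pseudometric $d_R$. Every node can compute $\mathcal K$.

**Algorithm 1 (one run).**

1. Draw a random $\zeta$-system and partition its quotient graph by Lemma 2 with $\Delta=T$. Let $W_j$ be the union of the stars whose radius-$j$ ball is split.
2. Put each node of $W_1$ into $S_1$ independently with probability $T^2/n$. Let $Y$ be the set of nodes with a neighbor in $S_1$, and sample $S_2$ from $Y$ in the same way. The *pins* are $S_1\cup S_2$. Color each node $v$ by the set $\kappa(v)$ of identifiers of its adjacent pins.
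3. Draw a random $\beta$-system with centers $C=(c_1,\dots,c_s)$ and quotient graph $Q$, and a random function $g$ from labels to words. For $v\in V_i$ with $i\ge0$, put $\chi(v)=(\kappa(v),i,g(\text{label of }v))$. Each center learns the $(s+t)$-word fingerprints of the $\chi$-records of all stars within distance $R$ of its own in $Q$.
4. Each center $c_i$ searches for a pinning $\sigma$ and a sequence $P\in V(K)^s$ for which the stars with these indices, formed in $K_\sigma$ with centers $P$, have the same fingerprints. Its *proxies* are the nodes of the $i$-th star in $K_\sigma$. Each $v\in V_0$ takes as its proxy a point of $\mathcal K$ with color $\kappa(v)$ and degree $\deg v$. If any search fails, the run rejects.
5. Partition $\mathcal K$ by Lemma 2 with $\Delta=\tau$. Let the vectors $\nu$ and $\nu_\sigma$ count, in each part, the proxies and the nodes of $K_\sigma$ respectively. For every $\sigma$, the root estimates $\|\nu-\nu_\sigma\|_1$ within a factor of $2$ and an additive error of $1$. The run accepts if some estimate is at most $\tau n$.

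The tester takes the majority of $O(\log n)$ independent runs. Charts always refer to the coloring $\kappa$ of $G$.

### 2.3 Correctness of the Algorithm

Call $U\subseteq V(G)$ *tight* if, for every $\zeta^{28}$-chart from $G$ and every $u\in U$ with $\rho(u)\ge w$, at most $\zeta n$ nodes of $U$ have depth below $\rho(u)-w$. Singletons are tight.

Given a partition of $V(G)$ into *pieces* and a template $M$, their *defect* is the number of non-edges with $M=1$ plus the number of edges with $M=0$ that join different pieces.

**Lemma 3.** *With probability at least $0.9$, there are at most $t$ pins, and some partition into tight pieces and some template for $\kappa$ have defect $O(n^2\log^2n/T^3)$.*

*Proof.* We use the system of Step 1. It has at most $\zeta^{-2}$ stars, and adjacent stars are joined by at least $\zeta^7n^2$ edges.

Call a pair of nodes *weak* if it has fewer than $\zeta^{19}n$ common neighbors. A weak pair lies in a common star with probability at most $\zeta^{17}$. Call a node *bad* if it forms weak pairs with more than $\zeta^8n$ nodes of its star. The expected number of bad nodes is at most $\zeta^9n$, so with probability $1-o(1)$ there are at most $\zeta^8n$ of them.

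For each part of the quotient graph, the non-bad nodes of its stars form a piece. All other nodes are singleton pieces.

*Tightness.* Fix a $\zeta^{28}$-chart and a non-bad node $u\in V_i$ of depth $r\ge2$. Suppose that $x$ has depth below $r-2$ and that $(u,x)$ is not weak. Then $x\in N(v)\setminus\Gamma(v)$ for at least $\zeta^{19}n/2$ nodes $v\in\Gamma(u)$. There are at most $\zeta^{28}n^2$ such pairs $(v,x)$, and hence at most $2\zeta^9n$ such nodes $x$. So all but $2\zeta^8n$ nodes of $V_i$ have depth at least $r-2$.

Now let $r\ge3$ and let $V_j$ be adjacent to $V_i$. Consider the edges $xy$ with $x\in V_i$ and $y\in V_j$. At most $2\zeta^8n^2$ of them have $\rho(x)<r-2$, and at most $\zeta^8n^2$ have $y$ bad. At most $\zeta^{28}n^2$ of the others have $y\notin\Gamma(x)$. Some edge remains, so $V_j$ contains a non-bad node of depth at least $r-3$.

By induction, in every star within distance $T$ of $V_i$, all but $2\zeta^8n$ nodes have depth at least $r-w$, provided $r\ge w$. Summing over the stars leaves fewer than $\zeta n$ exceptions.

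*Pins.* Lemma 2 gives $\mathbb E|W_2|=O(n\log n/T)$. A node of $Y\setminus W_2$ is joined to $S_1$ by a lost edge, so the expected number of such nodes is $O(\zeta n^2\cdot T^2/n)=O(n/T)$. By Markov's inequality, with probability at least $0.95$ both $|W_1|$ and $|Y|$ are $O(n\log n/T)$ and there are at most $t$ pins.

*Defect.* For a suitable $\Delta=O(n\log n/T^2)$, w.h.p. every node outside $Y$ has at most $\Delta$ neighbors in $W_1$, and nodes of equal color differ in their adjacency to at most $\Delta$ nodes of $Y$. The set $Y$ is a union of color classes. So Lemma 1 gives a template that vanishes outside $Y\times Y$ and has at most $2\Delta|Y|$ errors inside it.

An edge between pieces is lost, meets a bad node, or has both ends in $W_1$. At most $\Delta|W_1|$ edges of the last kind have an end outside $Y$. The defect is therefore at most
$$2\Delta|Y|+\Delta|W_1|+3\zeta n^2=O(n^2\log^2n/T^3).\qquad∎$$

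**Lemma 4.** *W.h.p., if Step 4 does not reject, then the multiset $\Pi$ of proxies has size $n$ and $\mathrm{EMD}_R(V(G),\Pi)=O(\sqrt\beta\,n)$.*

*Proof.* W.h.p. $g$ is injective on the labels occurring in $G$. By a union bound over $\sigma$, $P$ and the stars, w.h.p. equal fingerprints in Step 4 imply equal records. In particular $|\Pi|=n$.

Apply Lemma 1 to $\chi$ on all of $V(G)$. Then set the template to zero except within stars and between adjacent stars. The resulting template $M$ has at most $6\beta n^2$ errors. Let $e_j$ be $2\gamma n^2$ plus the number of errors in the rows of $V_j$. Then $\sum_{j\ge1}e_j\le8\beta n^2$.

Fix a center $c_i$ and its choice $(\sigma,P)$. Equality of records gives a $\chi$-preserving bijection $\phi$ from the stars within distance $R$ of $V_i$ onto the corresponding stars of $K_\sigma$.

Let $V_j$ be at distance less than $R$ from $V_i$. Count the pairs in its rows on which $M$ differs from the relation "recorded". This count is determined by the record of $V_j$ and the sizes of the color classes in the stars adjacent to it in $Q$. It is therefore the same in $G$ and in $K_\sigma$. In each graph, these rows contain at most $\gamma n^2$ unrecorded adjacent pairs. Hence $M$ has at most $e_j$ errors in these rows in either graph.

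From each such $V_j$, discard every node $v$ for which the row of $v$ or of $\phi(v)$ has more than $\sqrt\beta\,n$ errors. This removes at most $2e_j/(\sqrt\beta\,n)$ nodes from $V_j$, and at most $16\sqrt\beta\,n$ nodes in total. Give the remaining nodes of each star at distance $a\le R$ the depth $R-a$.

Let $v$ have positive depth, and put $F=\{x:M(v,x)=1\}$. The set $F$ lies in the star of $v$ and its adjacent stars, and $\phi(F)=\{x':M(\phi(v),x')=1\}$. The sets $N(v)$ and $F$ differ in at most $\sqrt\beta\,n$ nodes, and so do $N(\phi(v))$ and $\phi(F)$. Thus the restriction of $\phi$ to the remaining nodes is a $19\sqrt\beta$-chart.

Match each $v\in V_i$ to the proxy $\phi(v)$. This costs at most $19\sqrt\beta$ unless $v$ was discarded. Summed over all $i$, the discarded nodes cost at most $\sum_i2e_i/(\sqrt\beta\,n)\le16\sqrt\beta\,n$. Finally, a node of $V_0$ has degree at most $\beta n$, so a chart with a one-point domain matches it to its proxy at cost at most $\beta$. ∎

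The next lemma is proved in Section 3.

**Lemma 5 (gluing).** *Let $G$ and $K$ be colored $n$-node graphs with equally many edges. Suppose that a partition of $V(G)$ into tight pieces and a template have defect $X$. If $\mathrm{EMD}_R(V(G),V(K))\le\zeta^{34}n$, then*
$$\operatorname{dist}(G,K)=O\big((X+\zeta n^2)\log^3n\big).$$

**Lemma 6.** *A run of Algorithm 1 is correct with probability at least $0.9-o(1)$.*

*Proof.* Assume the conclusions of Lemmas 3 and 4.

Suppose that $\pi$ is an isomorphism from $G$ to $K$, and let $\sigma$ be its restriction to the pins. Then $(\sigma,\pi(C))$ is a valid choice for every center, and $\pi(v)$ is a valid proxy for $v\in V_0$. So Step 4 does not reject, and $\mathrm{EMD}_R(\Pi,V(K_\sigma))=O(\sqrt\beta\,n)$. Lemma 2 gives
$$\mathbb E\|\nu-\nu_\sigma\|_1=O\big(\sqrt\beta\,n\log|\mathcal K|/\tau\big)=O\big(\zeta^{65}n\,(t+1)\log n\big)=o(\tau n).$$
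The run accepts with probability $1-o(1)$.

Conversely, suppose that the run accepts, so $\|\nu-\nu_\sigma\|_1\le3\tau n$ for some $\sigma$. Match as many points as possible within parts, at cost at most $\tau$ each, and match the rest arbitrarily. With Lemma 4 this gives $\mathrm{EMD}_R(V(G),V(K_\sigma))=O(\tau n)\le\zeta^{34}n$. By Lemmas 3 and 5 and the choice of $T$,
$$\operatorname{dist}(G,K)=O(n^2\log^5n/T^3)\le\epsilon n^2.\qquad∎$$

### 2.4 The Distributed Implementation

**Lemma 7.** *Consider stars with $s\le n^{1/9}$ centers, known to all nodes, and $\gamma\ge n^{-1/3}$. W.h.p. the following hold.*

*(a) Suppose that each node holds a vector in $\mathbb F_q^k$, where $k\le\sqrt n$, for each star for which it is heavy. In $O(1)$ rounds every center learns the sum of the vectors for its star.*

*(b) Suppose that each center holds $O(n^{1/9})$ words. For $r\ge1$, in $O(r)$ rounds every center learns its radius-$r$ ball in $Q$ and all words held in that ball.*

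*Proof.* Give each node a shared random *tag* in $\{1,\dots,\lceil\sqrt n\rceil\}$. A fixed set of at least $\gamma n$ nodes contains every tag, except with superpolynomially small probability. We apply this to polynomially many sets. Each node first announces its star to its neighbors.

(a) A node that is heavy for $i$ sends coordinate $a$ of its vector to one neighbor in $V_i$ with tag $a$. Each node of $V_i$ adds up what it receives and sends the sum to $c_i$. Each edge carries one word per direction and round.

(b) Assign to the ordered pairs $(j,i)$ disjoint groups of at least $n^{1/4}$ tags. Index the words of a message from $c_j$ to $c_i$ by the tags of their group. The center $c_j$ sends each word to all nodes of $V_j$ with that tag. Those that are heavy for $i$ pass it to a neighbor in $V_i$ with the same tag, which forwards one copy to $c_i$. This takes three rounds for all pairs together. It succeeds whenever $V_j$ contains at least $\gamma n$ nodes that are heavy for $i$.

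By (a), applied to unit vectors, $c_i$ learns for which $j$ this condition holds. Exchanging these bits reveals the adjacency lists of $Q$. All lists and all data together occupy $O(n^{2/9})$ words, so they can be flooded through $Q$ at three rounds per hop. ∎

*Proof of Theorem 1.* Both systems of Algorithm 1 satisfy the hypotheses of Lemma 7. Membership of a star in $W_1$ depends on a ball of radius $O(T)$, so Steps 1 and 2 take $O(T)$ rounds.

In Step 3, neighbors exchange their values of $\chi$ in $O(t)$ rounds. Longer values are truncated, which happens only if the conclusion of Lemma 3 fails. Each heavy node $x$ then computes the fingerprint of its recorded pairs $(v,x)$ for each star. Lemma 7 completes the step in $O(R)$ rounds. Step 4 is local, apart from reporting failures to the root.

For Step 5 we sketch the counts of a random partition, as is usual for earth mover's distance [6], using Indyk's $\ell_1$ sketch [12]. Draw $k=\Theta((t+1)\log n)$ shared vectors $\xi$ of independent standard Cauchy variables. Each $\langle\xi,\nu-\nu_\sigma\rangle$ is Cauchy with scale $\|\nu-\nu_\sigma\|_1$. The median of the $k$ absolute values is within a factor of $2$ of this scale, except with probability $e^{-\Omega(k)}$. This permits a union bound over $\sigma$.

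Each node rounds its own contribution to $\langle\xi,\nu\rangle$ to a multiple of $1/n$, which causes a total error of at most $1$. With probability $1-o(1)$ all contributions have absolute value at most $n^4$, so each fits in a word.

The sums for all $O(\log n)$ runs are pipelined up the BFS tree together. The total is $O(D+T\log^3n)=O(D+\epsilon^{-1/3}\log^5n)$ rounds. Correctness follows from Lemma 6 and a Chernoff bound. ∎

## 3 Gluing Local Isomorphisms

We prove Lemma 5 by building a color-preserving partial bijection $f$ from $G$ to $K$. Nodes not yet matched are *free*. The cost estimate follows the analysis of greedy metric matching [18], and the load estimate follows the degree-reduction argument for random greedy algorithms [2].

### 3.1 Constructing the Bijection

Let $r_j=R-jw$. At the start of phase $j=0,1,\dots$, let $a_j$ be the number of free nodes in each graph, and let $E_j$ be the $\mathrm{EMD}_{r_j}$ between the two free sets. We stop when $a_j\le\zeta n$. We maintain
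$$a_j\le(3/4)^jn,\qquad E_j\le3^j\zeta^{34}n.\tag{1}$$
If phase $j$ is executed, then $(4/3)^j<1/\zeta$. Consequently $r_{j+1}\ge1$ and $3^j\le\zeta^{-4}$, and so
$$\delta_j:=2E_j/a_j\le2\zeta^{29}\le\zeta^{28}.$$

In an optimal matching of the free sets, at least $a_j/2$ pairs $(u,u')$ cost at most $\delta_j$. Call these pairs *cheap*. For each cheap pair, fix a $\delta_j$-chart $\phi$ that maps $u$ to $u'$ at depth at least $r_j$. Let $U$ be the piece of $u$, and let $Z=\{v\in U:\rho(v)\ge r_{j+1}\}$. Tightness gives $|U\setminus Z|\le\zeta n$.

A *step* picks a cheap pair uniformly at random and sets $f=\phi$ on
$$F=\{v\in Z:\ v\text{ and }\phi(v)\text{ are both free}\}.$$
The phase ends when no choice would match any further node. At that time no cheap pair has both ends free. Each newly matched pair meets at most two cheap pairs, so at least $a_j/4$ pairs were matched.

Each new pair has $d_{r_{j+1}}$-cost at most $\delta_j$. The new pairs and the optimal matching form disjoint alternating paths and cycles, and the paths pair up the nodes that remain free. The triangle inequality gives $E_{j+1}\le E_j+a_j\delta_j=3E_j$. This proves (1).

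### 3.2 Counting the Errors

Let $M$ be the template. Call an edge of either graph *residual* if $M=0$ on it. A residual edge is *open* if exactly one of its ends is free. Let $b(v)$ count the residual edges of $G$ from $v$ to other pieces, so $\sum_vb(v)\le2X$.

Consider a step. For $v\in F$ and $x\in\Gamma(v)\cap Z$ with $vx$ residual, call $vx$ and $\phi(v)\phi(x)$ *partners*. Both are residual, since $\phi$ preserves colors. At each of $v$ and $\phi(v)$, at most $\delta_jn+\zeta n+b(v)$ residual edges have no partner. Over the whole process, the number of residual edges without a partner at newly matched nodes is therefore at most
$$B=4\zeta n^2+4X.$$

We keep one token on each open edge. An edge that becomes open without a partner receives a new token, so at most $B$ tokens are ever created.

Suppose instead that one of the partners $vx$ and $\phi(v)\phi(x)$ becomes open. Then $x\in Z\setminus F$, so exactly one of $x$ and $\phi(x)$ was free before the step. Hence the other partner was open and now has both ends matched. We *move* its token to the newly open edge. All other tokens on edges that cease to be open are deleted.

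We bound the number of moves. Let the current phase have $J\le n$ cheap pairs. The *load* of a free node is the number of cheap pairs whose choice would match it. Loads never increase during a phase.

Consider the steps in which the maximum load lies in $(2^{i-1},2^i]$. A node of load above $2^{i-1}$ is matched with probability at least $2^{i-1}/J$ in each step. So there are more than $k$ such steps with probability at most $2n(1-2^{i-1}/J)^k$, and their expected number is $O(J2^{-i}\log n)$.

A token moves only when the free end of its edge is matched. In each of these steps this has probability at most $2^i/J$. The steps thus cause $O(B\log n)$ moves in expectation. There are $O(\log n)$ values of $i$ and $O(\log n)$ phases, so some outcome has $O(B\log^3n)$ moves.

Fix this outcome and extend $f$ arbitrarily to a bijection. An edge of $K$ whose preimage is a non-edge is of one of three kinds.

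1. It has an end that stayed free. There are at most $\zeta n^2$ such edges.
2. Both ends were matched and $M=1$. Its preimage then counts toward the defect, so there are at most $X$ such edges.
3. Both ends were matched and it is residual. If they were matched in the same step, the edge had no partner. Otherwise it was open at some time and received a token. There are $O(B\log^3n)$ such edges.

The graphs have equally many edges, so their distance is at most twice the total. This proves Lemma 5. ∎

## 4 Further Testing Algorithms

### 4.1 A Single Informed Node

**Theorem 2.** *If one node knows $G_K$, then for every $\epsilon$ isomorphism can be tested w.h.p. in $O(D+\epsilon^{-1}\log n)$ rounds. The tester never rejects isomorphic graphs.*

*Proof.* Root the BFS tree at the informed node. Draw an $(\epsilon/2)$-sample $C$ of length $s$, and let neighbors exchange labels. The *profile* of $(G,C)$ is the multiset containing the label of every node and the pair of labels of every ordered adjacent pair. Its $s$-word fingerprint is summed up the tree in $O(D+s)$ rounds. The root accepts if the profile of $(K,P)$ has the same fingerprint for some $P\in V(K)^s$.

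An isomorphism $\pi$ gives the valid choice $P=\pi(C)$. Conversely, except with probability $n^sq^{-s}$, acceptance implies that two profiles are equal. W.h.p. Lemma 1 gives a template on labels with at most $\epsilon n^2$ errors in $G$. The profile determines the number of errors, so the template has equally many in $K$. Any label-preserving bijection then mismatches at most $2\epsilon n^2$ ordered pairs. Hence $\operatorname{dist}(G,K)\le\epsilon n^2$. ∎

### 4.2 Removing the Dependence on $n$

**Theorem 3.** *If every node knows $G_K$ and $\epsilon\ge n^{-c}$, then isomorphism can be tested w.h.p. in $O(D+1/\epsilon)$ rounds.*

*Proof.* Let $\eta=\epsilon/10$, $\gamma=\eta^3$ and $\beta=n^{-1/10}$.

*Centers.* A node is a candidate if at least $\eta n$ of its neighbors are not yet adjacent to a center. In each iteration, a candidate becomes a center if it has the least identifier among the candidates within distance two. Centers chosen together have disjoint neighborhoods. After $O(1/\eta)$ rounds there are thus $s\le1/\eta$ centers and no candidates. We broadcast their sequence $C$.

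*Blocks.* For $I\subseteq[s]$, let $G[C,I]$ be the directed graph of recorded pairs on $\bigcup_{i\in I}V_i$. It is a *block* of $(G,C)$ if $I$ is a connected component of the quotient graph. At most $\eta n^2$ edges meet $V_0$, at most $s^2\gamma n^2$ join non-adjacent stars, and at most $s\gamma n^2$ others are unrecorded. So all but $3\eta n^2$ edges appear as arcs of blocks.

The distance between two directed graphs is the least number of arc changes that make them isomorphic, and is infinite if their orders differ.

*Proxies.* Color each node by the index of its star, the set of stars for which it is heavy, and a one-word hash of its label for a $\beta$-sample $C'$. By Lemma 7, in $O(s)$ rounds the first center of each component $I$ learns the $(s+|C'|)$-word fingerprints of the records of $I$. It finds placements $P,P'$ of $C,C'$ in $K$ with the same fingerprints, and takes $K[P,I]$ as its proxy. If there are none, the run rejects.

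W.h.p. the records are then equal. Take the template of Lemma 1, and set it to zero on ordered pairs $(v,x)$ where $x$ is not heavy for the star of $v$. The result is still a function of the two colors. It differs from the block on at most $2\beta n^2$ pairs, and from the proxy on equally many. So the block and its proxy are within distance $4\beta n^2$.

*Decision.* Partition the at most $(2n)^s$ directed graphs $K[P,I]$ by Lemma 2 with $\Delta=\eta^2n^2$. The root receives an $(s+O(1))$-word fingerprint of the multiset of parts containing the proxies. It accepts if the blocks of $(K,P)$ give the same fingerprint for some $P\in V(K)^s$.

If the graphs are isomorphic, the run fails only through a negligible event or if a block is separated from its proxy. This has probability $O(s^2\beta\eta^{-2}\log n)\le n^{-1/20}$.

If the run accepts, then w.h.p. the blocks of $G$ can be paired with node-disjoint blocks of $K$ at total distance at most $s(4\beta+\eta^2)n^2\le2\eta n^2$. Some bijection therefore maps all but $5\eta n^2$ edges of $G$ to edges of $K$, and $\operatorname{dist}(G,K)\le\epsilon n^2$. A majority over a constant number of runs completes the proof. ∎

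### 4.3 Sparser Graphs

**Corollary 1.** *Suppose that every node knows $G_K$, that $G_U$ has $m$ edges, and that $\alpha\in(0,1)$ satisfies $\alpha m\ge n^{2-c}$. Then isomorphism can be distinguished from distance greater than $\alpha m$, w.h.p., in $O(D+\alpha^{-1}\log^6n)$ rounds.*

*Proof.* Run Algorithm 1 without pins, with $t=0$ and $T=\Theta(\alpha^{-1}\log^4n)$. The pieces constructed in Lemma 3 are tight for every $T$. By Lemma 2 and Markov's inequality, with probability at least $0.9$ they and the zero template have defect $O(m\log n/T+\zeta n^2)$. The proof of Lemma 6 now applies, and acceptance implies distance at most $\alpha m$. Each of the $O(\log n)$ runs costs $O(T\log n)$ rounds, apart from the pipelined sums. ∎

## 5 The Lower Bound

**Theorem 4.** *Let $0<\epsilon\le\log^{-9}n$. Every tester with success probability $2/3$ needs*
$$\Omega\big(\min\{\epsilon^{-1/3},\sqrt n\}/\log^3n\big)$$
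*rounds. This holds even if every node knows $G_K$ and the network has $\Omega(n^2)$ edges and diameter $O(\log n)$.*

Taking $\epsilon<n^{-2}$ gives $\Omega(\sqrt n/\log^3n)$ rounds for exact isomorphism.

For a sufficiently small constant $c_0>0$, put
$$p=\big\lfloor c_0\min\{(\epsilon\log n)^{-1/3},\sqrt n\}\big\rfloor,\qquad \ell=\lfloor p/10\rfloor,\qquad L=\lfloor c_0p/\log^2n\rfloor .$$

### 5.1 The Communication Problem

Fix $A\in\mathbb F_2^{\ell\times p}$ such that every nontrivial combination of its rows has weight at least $p/4$. Such a matrix exists, since a random one fails with probability at most $2^\ell e^{-p/8}<1$.

Alice holds $x\in\{0,1\}^p$. Bob holds bits $y_{i,e}$ for $i\in[p]$ and $e\in\{0,1\}$. Put $z_i=y_{i,x_i}$. Let $\mathcal D_0$ be the uniform distribution of $(x,y)$, and let $\mathcal D_1$ be $\mathcal D_0$ conditioned on $Az=0$.

**Lemma 8.** *The acceptance probabilities of a $k$-bit randomized protocol under $\mathcal D_0$ and $\mathcal D_1$ differ by at most $2^{k-p/40}$.*

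*Proof.* For a rectangle $S\times S'$, expanding the condition $Az=0$ in characters gives
$$\mathcal D_1(S\times S')-\mathcal D_0(S\times S')=\sum_{\lambda}\mathbb E_{\mathcal D_0}\big[1_S(x)1_{S'}(y)(-1)^{\lambda\cdot z}\big],$$
where $\lambda$ ranges over the nonzero vectors in the row space of $A$. By Cauchy–Schwarz over $y$, the square of a term is at most the probability that two independent copies of $x$ agree on the support of $\lambda$. This is at most $2^{-p/4}$. The sum thus has absolute value at most $2^{\ell-p/8}\le2^{-p/40}$. Once its randomness is fixed, a protocol accepts on at most $2^k$ disjoint rectangles. ∎

### 5.2 The Graphs

Define a linear system $\Phi(x,y)$ over $\mathbb F_2$. For $i\in[p]$, $e\in\{0,1\}$, $j\in[L]$ and $l\in[\ell]$, its equations are
$$a_{i,e,L}=y_{i,e},\qquad a_{i,e,j-1}=a_{i,e,j},\qquad b_{i,0}=a_{i,x_i,0},\qquad b_{i,l}=b_{i,l-1},$$
$$u_{l,0}=0,\qquad u_{l,i}=u_{l,i-1}+A_{l,i}b_{i,l},\qquad u_{l,p}=0 .$$
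The system is satisfiable exactly when $Az=0$. Each variable occurs in at most three equations. The variable $a_{i,e,j}$ has *position* $j$, and all other variables have position $0$. An equation has the largest position among its variables.

The *base graph* has a clique for each variable, with one node per value, and a clique for each equation, with one node per satisfying assignment. Each assignment node is joined to the value nodes that it contradicts. There are $N=\Theta(p^2)$ cliques, each with at most four nodes, and the nodes inherit their positions.

We obtain $G(x,y)$ in three steps.

1. Replace each base node by an independent set of size $\mu=\lfloor n/(16N)\rfloor\ge1$, and each edge by a complete bipartite graph.
2. Add a balanced binary tree with leaves $0,\dots,L$. Join leaf $j$ to all nodes of Step 1 at position $j$. The position of a tree node is the number of its leftmost leaf.
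3. Add a clique at position $0$, joined to leaf $0$, to bring the number of nodes to $n$.

The graph is dense and has diameter $O(\log n)$. Its node set can be taken independent of $(x,y)$. Only edges within position $0$ depend on $x$, and only edges within position $L$ depend on $y$. We set $G_K=G(0,0)$.

**Lemma 9.** *If $Az=0$, then $G(x,y)$ is isomorphic to $G_K$. Under $\mathcal D_0$, it is $\epsilon$-far from $G_K$ with probability $1-o(1)$.*

*Proof.* If $Az=0$, shifting the variables by a solution turns $\Phi(x,y)$ into $\Phi(x,0)$. Exchanging $e=0$ with $e=1$ whenever $x_i=1$ then gives $\Phi(0,0)$. Both operations induce position-preserving isomorphisms of the base graph, and these extend to the whole graph.

For the second claim, let $k=\lfloor\ell/(6\log(N+1))\rfloor$. An independent set of at least $N-k$ base nodes misses at most $k$ cliques. It therefore yields an assignment that violates at most $3k$ equations.

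For fixed $x$, the set of violated equations determines $Az$, as one sees by summing the equations along the chains. So at most $(N+1)^{3k}\le2^{\ell/2}$ values of $Az$ admit such an assignment. Since $Az$ is uniform, the base graph has independence number at most $N-k$ with probability $1-o(1)$.

Consider the invariant
$$\Psi(H)=\max_{S\subseteq V(H)}\big(\mu|S|-|E(H[S])|\big).$$
An edge change alters it by at most $1$, and $\Psi(G_K)\ge N\mu^2$.

Let $S$ be a set of nodes from Step 1. Choose a random set $S'$ of base nodes by taking each one independently, with probability equal to the fraction of its copies in $S$. Then
$$\mu|S|-|E(S)|=\mu^2\,\mathbb E\big[|S'|-|E(S')|\big]\le(N-k)\mu^2,$$
because deleting one end of each edge of $S'$ leaves an independent set. The tree contributes at most $(2L+1)\mu$ to $\Psi$, and the added clique at most $\mu^2$. Since $L=o(k)$, for small $c_0$ we get
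$$\operatorname{dist}(G(x,y),G_K)\ge(k-2L-2)\mu^2=\Omega\!\left(\frac{n^2}{p^3\log n}\right)>\epsilon n^2.\qquad∎$$

### 5.3 The Simulation

*Proof of Theorem 4.* Suppose that a tester uses at most $L/2-1$ rounds. Alice and Bob simulate it on $G(x,y)$ with shared randomness. After round $j$, Alice knows the states of the nodes at positions at most $L-1-j$, and Bob knows those at positions at least $j+1$. This holds for $j=0$.

To simulate round $j+1$, Alice needs only the messages that pass from positions at least $L-j$ to positions at most $L-2-j$. Bob knows their senders. Only tree edges skip a position, and at most one edge per level of the tree skips a given position. So Bob sends $O(\log^2n)$ bits. Alice supplies his missing messages in the same way.

At the end, the output of every node is known to one of the players. They obtain the tester's answer with $O(L\log^2n)\le p/80$ bits, if $c_0$ is small enough.

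By Lemma 9, they accept with probability at least $2/3$ under $\mathcal D_1$ and at most $1/3+o(1)$ under $\mathcal D_0$. This contradicts Lemma 8. Hence $\Omega(L)$ rounds are needed, which is at least the stated bound. ∎

## 6 Conclusions

When every node knows $G_K$, the round complexity of testing isomorphism is $\tilde\Theta(D+\epsilon^{-1/3})$ for $\epsilon\ge n^{-c}$, and $\Theta(D)$ for small constant $\epsilon$.

Two gaps remain. With a single informed node, the additive term lies between $\epsilon^{-1/3}$ and $\epsilon^{-1}$ in this range, up to logarithmic factors. For $\epsilon<n^{-c}$ we do not have matching bounds in either setting. In particular, the randomized complexity of exact isomorphism lies between our $\tilde\Omega(\sqrt n)$ and the $O(n)$ of [13].
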